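\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\se}{\boldsymbol{s.e.}}

\begin{document}

\title{On the Sharp Upper Tail of the Chemical Distance in Random Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the upper large deviations of the chemical distance $\rho$ in random interlacements on $\Z^d$, at every level $u>0$. For $d\ge5$, the probability that $\rho(0,x)$ exceeds its time constant by a fixed factor is $\exp(-\Theta(|x|^{(d-2)/(d-1)}))$. For $d=4$ the same holds up to a logarithmic factor in the rate. For $d=3$ we express the rate, up to logarithmic factors, through the graph distance along a single random walk. This identifies the exponent left unspecified in the estimate of \v Cern\'y and Popov. It also shows that the exponential estimate of Antal and Pisztora for Bernoulli percolation fails for random interlacements in every dimension.
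\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random interlacements, constructed by Sznitman \cite{Sz}, describe the local picture left by a long random walk on a large torus. For $d\ge3$ and $u>0$, the model is a Poisson process of doubly infinite trajectories on $\Z^d$, whose edges form a connected graph $\I^u$; see \cite{DRSbook}. The finitary random interlacements (FRI) of Bowen \cite{Bo} use walks of geometric length with mean $T$ instead, and converge to random interlacements as $T\to\infty$.

Our subject is the graph distance $\rho$ on $\I^u$, also called the chemical distance. For supercritical Bernoulli percolation, Antal and Pisztora \cite{AP} showed that the chemical distance between connected points $0$ and $x$ exceeds $C|x|$ with probability exponentially small in $|x|$. Garet and Marchand \cite{GM} proved this for any excess over the time constant, and Dembin and Nakajima \cite{DN} studied the rate function. For random interlacements, following work of Procaccia and Shellef \cite{PS}, \v Cern\'y and Popov \cite{CP} proved that
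\begin{equation}\label{old}
P\big[0,x\in\I^u,\ \rho(0,x)>C|x|\big]\le Ce^{-|x|^{\delta}}
\end{equation}
for some unspecified $\delta>0$. Drewitz, R\'ath and Sapozhnikov \cite{DRS} obtained a weaker bound for a general class of correlated models. Cai, Han, Ye and Zhang \cite{CHYZ} proved the analogue of \eqref{old} for FRI with large $T$, and Cai, Procaccia and Zhang \cite{CPZ} extended it to the whole supercritical phase. More recent papers treat the time constant at low intensity \cite{HPR,HLPS}, and sharp bounds for first passage percolation and local uniqueness \cite{Pr}. To our knowledge, the correct $\delta$ in \eqref{old} was not known in any dimension.

In this paper, we show that the correct exponent is $(d-2)/(d-1)$ for $d\ge4$, and we find the corresponding rate for $d=3$. One might expect $\delta=1$ for $d\ge5$, because isolating a typical piece of trajectory of length $t$ from the other trajectories has a cost of order $t$. (By the cost of an event we mean minus the logarithm of its probability.) But there is a cheaper way. Clearing a box of radius $r$ of all trajectories but one costs only $r^{d-2}$, whatever the remaining trajectory does inside. That trajectory can spend time $t$ in the box without creating long loops at a cost of order $t^2/r^d$, the repulsion term in Flory's theory of polymers \cite{Fl}. The two costs balance at $t=r^{d-1}$.

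The main difficulty is to prove that nothing is cheaper. The general inequality $\cp(V)\ge c|V|^{1-2/d}$ only leads to the exponent $1-2/d$. So we must show that a walk cannot have both small capacity and large graph distance, although its geodesic is not adapted to its filtration. We use the following scheme.

First, last passage times of the graph distance produce many pairwise disjoint stretches of the walk, and there are few enough choices of these times for a union bound. Each short piece of a stretch either has a good chance to hit an earlier stretch, which is forbidden, or has a good chance to increase a sum of local capacities. This forces the chemical ball to have large capacity. Next, as in \cite{RS,CP}, many independent trajectories leave this ball. Finally, as in \cite{CHYZ}, we lead them to a system of highways. Ours fails with a much smaller probability, and allows travel at nearly the optimal speed. To build it we use a random thinning argument of Asselah and Schapira \cite{AS}, whose work on the folding of random walks is also close in spirit to the first step.

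\begin{remark}
Our bounds match up to constant factors in the rate when $d\ge5$. For $d=3,4$ a power of a logarithm separates them. We do not identify the constant in any dimension.
\end{remark}

Section \ref{s:main} states the results, and Section \ref{s:not} collects notation and known estimates. The capacity of a chemical ball is bounded in Section \ref{s:cap}, and the upper bound is completed in Section \ref{s:high}. Section \ref{s:low} contains the lower bounds. A preliminary concentration estimate is proved in the appendix.

\section{Main results}\label{s:main}

Throughout, $|\cdot|$ is the $l^\infty$ norm, $B_x(R)=\{y\in\Z^d:|y-x|\le R\}$ and $B(R)=B_0(R)$.

\begin{definition}
Random interlacements at level $u$ form a Poisson process of doubly infinite trajectories modulo time shift, with intensity $u\nu$, where $\nu$ is the measure of \cite{Sz}. The trajectories that hit a finite set $V$, seen from their first entrance, form a Poisson process with intensity $u\sum_y e_V(y)P_y$. Here $e_V$ is the equilibrium measure and $P_y$ is the law of simple random walk from $y$. The graph $\I^u$ consists of the visited vertices and the traversed edges, and $\rho$ is its graph distance.
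\end{definition}

Let $[y]$ be the vertex of $\I^u$ closest to $y$, with ties broken in a translation invariant way. By the shape theorem (\cite{CP}; see \cite[Section 1]{HPR} for the graph of traversed edges), there is a norm $\mu=\mu_u$, the \emph{time constant}, such that
\begin{equation}\label{shape}
\frac1b\max_{y\in B(b)}\big|\rho([0],[y])-\mu(y)\big|\longrightarrow0\quad\text{in probability as }b\to\infty .
\end{equation}
Clearly $\mu(y)\ge|y|$. We study
\[
\pi(x,t)=P\big[0,x\in\I^u,\ \rho(0,x)>t\big].
\]

\begin{theorem}\label{t1}
Let $d\ge4$, $u>0$ and $\lambda>1$. There are $c,C>0$ such that for all $x\in\Z^d$ with $|x|\ge C$,
\[
\exp\big(-C|x|^{\frac{d-2}{d-1}}\big)\le\pi\big(x,\lambda\mu(x)\big)\le
\begin{cases}
\exp\big(-c|x|^{\frac{d-2}{d-1}}\big),&d\ge5,\\[2pt]
\exp\big(-c|x|^{2/3}(\log|x|)^{-1/3}\big),&d=4.
\end{cases}
\]
\end{theorem}

In dimension three the answer involves the geometry of a single walk.

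\begin{definition}\label{defA}
For a simple random walk $X$, let $D[s,s']$ be the distance from $X_s$ to $X_{s'}$ in the graph traced by $X[s,s']$. Put $\dd(w)=E\max_{s\le w}D[0,s]$. For integers $\ell\ge2$, let
\[
\kappa(\ell)=\begin{cases}\ell,&d=3,\\ \ell^2/\log\ell,&d=4,\\ \ell^2,&d\ge5,\end{cases}
\qquad\qquad a(\ell)=\big(\ell^2\kappa(\ell)\big)^{\frac{d-2}2}.
\]
For large $t$, let $\ell_t$ be the largest $\ell$ with $a(\ell)\dd(\ell^2)\le t$, and put $A(t)=a(\ell_t)$. Finally, let $A^*(t)=A(t)$ if $d\ge4$, and $A^*(t)=A(t)(\log t)^{-1/3}$ if $d=3$.
\end{definition}

\begin{theorem}\label{t2}
Let $d=3$, $u>0$ and $\lambda>1$. There are $c,C>0$ such that for $|x|\ge C$ and $t=\lambda\mu(x)$,
\[
\exp\big(-CA(t)(\log t)^2\big)\le\pi(x,t)\le\exp\big(-cA(t)(\log t)^{-1/3}\big).
\]
\end{theorem}

For $d=3$, the rate $A=A(t)$ solves $A\,\dd(A^{4/3})\asymp t$. Since $c\sqrt w\le\dd(w)\le w$, we have $ct^{3/7}\le A(t)\le Ct^{3/5}$. If $\dd(w)=w^{\alpha/2+o(1)}$, then $A(t)=t^{3/(3+2\alpha)+o(1)}$. See \cite{Sh} for the graph distance along three-dimensional paths.

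Both upper bounds come from the following estimate, which is uniform in $x$.

\begin{theorem}\label{t3}
Let $d\ge3$, $u>0$ and $\lambda>1$. There are $c,C>0$ such that
\[
\pi(x,t)\le e^{-cA^*(t)}\qquad\text{whenever }t\ge C\text{ and }t\ge\lambda\mu(x).
\]
\end{theorem}

As a consequence we get the optimal form of \cite[Theorem 1.3]{CP}.

\begin{corollary}\label{c1}
Let $d\ge5$, $u>0$ and $C_*>\max\{\mu(y):y\in[-1,1]^d\}$. As $n\to\infty$,
\[
-\log P\big[0\in\I^u,\ \rho(0,x)>C_*n\text{ for some }x\in\I^u\cap B(n)\big]\asymp n^{\frac{d-2}{d-1}} .
\]
\end{corollary}

The lower bound also limits how the estimate of \cite{CHYZ} can depend on $T$. We write $P^{u,T}$ for the law of FRI.

\begin{corollary}\label{c2}
Let $d\ge4$, $u>0$ and $\delta>\frac{d-2}{d-1}$. There are no positive constants $c,C,T_0$ such that $P^{u,T}[C|x|<\rho(0,x)<\infty]\le Ce^{-c|x|^\delta}$ for all $x$ and all $T\ge T_0$.
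\end{corollary}

\subsection{Open problems}
\begin{enumerate}
\item For $d\ge5$, we expect $-\log\pi(x,\lambda\mu(x))$ to be asymptotic to a constant times $((\lambda-1)\mu(x))^{(d-2)/(d-1)}$, with a Euclidean ball as the optimal cleared region.
\item For FRI, clearing a box costs $r^{d-2}+r^d/T$. This suggests the rate $t^{(d-2)/(d-1)}+t/\sqrt T$ for $d\ge5$, uniformly in large $T$.
\item Remove the logarithms for $d=3,4$. For $d=4$, Theorem \ref{t3} does this as soon as $\dd(w)\le Cw/\sqrt{\log w}$. See \cite{SW} for sharp estimates on the four-dimensional trace.
\end{enumerate}

\section{Notations and some useful facts}\label{s:not}

\textbf{Constants}: The constants $c,C$ may change from line to line. They depend on $d$, $u$ and the other fixed parameters, unless we say otherwise. Numbered constants keep their values. We write $\se(b)$ for a quantity bounded by $Ce^{-b^c}$. A union of independent interlacements is again an interlacement, and the levels add.

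\textbf{Capacity}: Let $g(y,z)\asymp(1+|y-z|)^{2-d}$ be the Green function. For finite $V$, let $h_V(y)=\sum_zg(y,z)e_V(z)$ be the probability that the walk from $y$ hits $V$. We use the following standard facts \cite{LL}. Capacity is monotone and subadditive, $\cp(B(R))\asymp R^{d-2}$, and $\cp(V)\ge c|V|^{1-2/d}\ge c|V|^{1/3}$. For a measure $\sigma$ on $V$ with energy $\mathcal E(\sigma)=\sum_{y,z}\sigma(y)g(y,z)\sigma(z)$,
\begin{equation}\label{var}
\cp(V)\ge2\sigma(V)-\mathcal E(\sigma),\qquad \cp(V)\ge\frac{\sigma(V)}{\max_y\sum_zg(y,z)\sigma(z)}.
\end{equation}
Since $P_y[X_k=z]\le C(k+1)^{-d/2}$, we have $E_y\,g(X_s,z)\le C(s+1)^{1-d/2}$. Hence
\begin{equation}\label{late}
P_y\big[X[s,\infty)\cap V\neq\emptyset\big]=E_y\,h_V(X_s)\le C(s+1)^{1-d/2}\cp(V).
\end{equation}
By the last exit decomposition (as in \cite[Lemma 3.1]{CHYZ}), if $K$ is fixed, $\ell$ is large and $V\subset B_y(K\ell)$, then
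\begin{equation}\label{hit}
P_y\big[X[0,\ell^2]\cap V\ne\emptyset\big]\ge c\,\ell^{2-d}\cp(V).
\end{equation}
We also have
\begin{equation}\label{range}
E\cp(X[0,\ell^2])\le C\kappa(\ell).
\end{equation}
For $d=4$ this is in \cite{ASS}. For $d=3$ and $d\ge5$, bound the capacity by the diameter and by the cardinality, respectively.

\textbf{Cut times}: A time $s$ is a cut time if $X[0,s]\cap X[s+1,\infty)=\emptyset$. The number of cut times up to time $w$, divided by $w$ if $d\ge5$ and by $w/\sqrt{\log w}$ if $d=4$, converges in probability to a positive constant \cite{ET,La92,La96}.

\textbf{Distance along a walk}: We have $D[s,s'']\le D[s,s']+D[s',s'']$ and $D[0,s+1]\le D[0,s]+1$. The quantity $M[s,s']=\max_{s\le q\le s'}D[s,q]$ is also subadditive. So $\dd$ is nondecreasing and subadditive, and $c\sqrt w\le\dd(w)\le w$. In particular $t\asymp A(t)\dd(\ell_t^2)$, and $\ell_t$ and $A(t)$ lie between two positive powers of $t$. Using $\dd(w)\le w$, we get
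\begin{equation}\label{Alow}
A(t)\ge ct^{\frac{d-2}{d-1}}\quad(d\ge5),\qquad A(t)\ge ct^{2/3}(\log t)^{-1/3}\quad(d=4).
\end{equation}

\begin{lemma}\label{tail}
For all integers $L,w\ge1$, $P\big[M[0,Lw]\ge30L\dd(w)\big]\le e^{-L}$.
\end{lemma}
\begin{proof}
Let $k=\lceil2\dd(w)\rceil\le3\dd(w)$, so that $P[M[0,w]\ge k]\le1/2$. Restarting the walk when $D[0,\cdot]$ first equals $k$ gives $P[M[0,w]\ge jk]\le2^{-j}$. Thus $M[0,Lw]<3\dd(w)(G_1+\dots+G_L)$, where the $G_i$ are independent and $P[G_i>j]\le2^{-j}$. Their sum exceeds $10L$ with probability at most $P[\mathrm{Bin}(10L,1/2)<L]\le e^{-L}$.
\end{proof}

\textbf{Decoupling}: For disjoint finite sets $V,V'$, distinguishing which one is hit first gives
\begin{equation}\label{both}
\nu(\text{trajectories hitting }V\text{ and }V')\le C\cp(V)\cp(V')\operatorname{dist}(V,V')^{2-d}.
\end{equation}
Given disjoint boxes $V_1,\dots,V_k$, call a trajectory \emph{shared} if it hits at least two of them.

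\begin{lemma}\label{dec}
Let $E_i$ be an event determined by the trace of an interlacement in $V_i$. Suppose that for each $i$ the shared trajectories hitting $V_i$ have total intensity at most $1$. Let $E_i^-$ be the event that $E_i$ holds after all shared trajectories are removed. Then the $E_i^-$ are independent and $P[E_i^-]\le eP[E_i]$. If the $E_i$ are decreasing, then $P[\bigcap_iE_i]\le\prod_i(eP[E_i])$.
\end{lemma}
\begin{proof}
The events $E_i^-$ depend on disjoint sets of trajectories. Also, $P[E_i^-]$ is the conditional probability of $E_i$ given that no shared trajectory hits $V_i$, and this condition has probability at least $1/e$. For decreasing events, $E_i\subset E_i^-$.
\end{proof}

\textbf{Known bounds on the chemical distance}: By \cite[Theorem 1.3]{CP} and a union bound, for every $v>0$,
\begin{equation}\label{CP}
P\big[\rho(y,z)>Cb\text{ for some }y,z\in\I^v\cap B(b)\big]\le\se(b).
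\end{equation}
This holds for the graph of traversed edges; see again \cite[Section 1]{HPR}.

\begin{lemma}\label{U}
There is $C_0\ge1$ with the following property. Let $v\ge u/2$, and let $\Gamma$ be a deterministic subgraph of $\Z^d$ without finite components. With probability $1-\se(b)$, uniformly in $v$ and $\Gamma$:
\begin{enumerate}
\item every vertex of $\Gamma\cap B(2b)$ is within distance $\sqrt b$, in $\Gamma$, of a vertex of $\I^v$;
\item any two vertices of $\Gamma\cup\I^v$ in $B(b)$ are within distance $C_0b$ in $\Gamma\cup\I^v$.
\end{enumerate}
\end{lemma}
\begin{proof}
A ball of radius $\sqrt b$ in $\Gamma$ has at least $\sqrt b$ vertices, so it has capacity at least $cb^{1/6}$. A union bound gives (1). For (2), absorb an independent interlacement of level $v-u/2$ into $\Gamma$, and combine (1) with \eqref{CP} at level $u/2$.
\end{proof}

\textbf{Lanes}: For $y\ne y'$ and $b\ge2$, the \emph{lane of mesh $b$} from $y$ to $y'$ is the sequence
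\[
y_k=y+\lfloor k(y'-y)/n\rfloor,\qquad 0\le k\le n=\lceil2|y'-y|/b\rceil,
\]
with coordinatewise rounding. Its steps have length at most $b$. With $C=C(d,u)$,
\begin{equation}\label{lane}
\sum_{k<n}\mu(y_{k+1}-y_k)\le\mu(y'-y)+Cn .
\end{equation}
The next lemma is proved in the appendix. Note that $\mu$ is the time constant at level $u$.

\begin{lemma}\label{W}
For every $\epsilon>0$ there is $u'\in[u/2,u)$ such that, for the distance in $\I^{u'}$,
\[
P\big[\rho(z,z')>\mu(z'-z)+\epsilon b\text{ for some }z,z'\in\I^{u'}\cap B(b)\big]\le\se(b).
\]
\end{lemma}

\section{A chemical ball has large capacity}\label{s:cap}

In this section we consider one walk $X$ started at $0$. Let $\ell$ be large, and write $w=\ell^2$, $\kappa=\kappa(\ell)$ and $a=a(\ell)$. Put $a^*=a$ if $d\ge4$, and $a^*=a(\log\ell)^{-1/3}$ if $d=3$.

\begin{proposition}\label{pcap}
Fix $\epsilon\in(0,1)$. Let $N=\lceil\epsilon a\dd(w)\rceil$, and let $\tau$ be the first time $s$ with $D[0,s]=N$. Then
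\[
P\big[\cp(X[0,\tau])<ca^*\big]\le Ce^{-ca}.
\]
\end{proposition}

Note that $\tau$ is finite, and that every vertex of $X[0,\tau]$ is within distance $N$ of $0$ in the graph traced by $X[0,\tau]$.

\subsection{Local capacities}
A \emph{piece} is the range of $w$ consecutive steps. Choose $C_1=C_1(d)$ such that a piece started in $B_z(\ell)$ stays in $Q_z=B_z(C_1\ell)$ with probability at least $7/8$. For finite $V$ define
\[
\Phi(V)=\sum_{z\in\ell\Z^d}\cp(V\cap Q_z).
\]

\begin{lemma}\label{loc}
$\cp(V)\ge c\min\big\{\Phi(V),\,(\ell^2\Phi(V))^{1-2/d}\big\}$.
\end{lemma}
\begin{proof}
The measure $\sigma=\sum_ze_{V\cap Q_z}$ has mass $\Phi=\Phi(V)$. We bound its potential at a point $y$. Let $R=\max\{1,(\Phi\ell^{2-d})^{1/d}\}$. There are boundedly many $z$ with $|z-y|\le2C_1\ell$, and each contributes at most $1$. Any other $z$ contributes at most $C\cp(V\cap Q_z)|z-y|^{2-d}$. Since $\cp(Q_z)\le C\ell^{d-2}$, those with $|z-y|\le R\ell$ contribute at most $CR^2$ in total. The rest contribute at most $C\Phi(R\ell)^{2-d}\le CR^2$. By \eqref{var}, $\cp(V)\ge c\Phi/R^2$.
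\end{proof}

\begin{lemma}\label{gain}
There are $\gamma,c_1,C_2>0$, depending only on $d$, with the following property. If $\cp(V\cap Q_z)\le2\gamma\ell^{d-2}$, then a piece $Y$ started in $B_z(\ell)$ satisfies
\begin{equation}\label{inc}
\Phi(V\cup Y)\ge\Phi(V)+c_1\kappa\quad\text{and}\quad\cp(Y)\le C_2\kappa
\end{equation}
with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $V'=V\cap Q_z$ and $\sigma=\sum_{w/2<s\le w}\delta_{X_s}$. By \eqref{late} and the bound preceding it,
\[
E\int h_{V'}\,d\sigma\le C\gamma w,\qquad E\,\mathcal E(\sigma)\le Cw\sum_{k=0}^w(k+1)^{1-d/2}\le Cw^2/\kappa .
\]
Take $\gamma$ small and $C_2$ large. By Markov's inequality and \eqref{range}, each of the following events has probability at least $7/8$:
\[
\int h_{V'}\,d\sigma\le w/4,\qquad\mathcal E(\sigma)\le C_2w^2/\kappa,\qquad\cp(Y)\le C_2\kappa,\qquad Y\subset Q_z .
\]
Suppose all four hold. The first inequality of \eqref{var}, applied to $e_{V'}+\theta\sigma$, gives
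\[
\cp(V'\cup Y)\ge\cp(V')+2\theta\int(1-h_{V'})\,d\sigma-\theta^2\mathcal E(\sigma).
\]
The integral is at least $w/4$, so optimizing over $\theta>0$ gives a gain of at least $\kappa/(16C_2)$. The other terms of $\Phi$ do not decrease.
\end{proof}

By \eqref{hit}, there is $p=p(d)\in(0,1/2]$ such that a piece started in $B_z(\ell)$ hits $V$ with probability at least $p$ whenever $\cp(V\cap Q_z)\ge\gamma\ell^{d-2}$.

\subsection{Disjoint stretches}
Let $L=\lceil\beta\log\ell\rceil$, where $\beta\ge1$ will be chosen below. A \emph{stretch} is the range of $Lw$ consecutive steps, so it consists of $L$ pieces. Put
\[
m=\max\Big\{1,\ \Big\lfloor\min\Big(\frac{pL}2,\frac{\gamma\ell^{d-2}}{C_2\kappa}\Big)\Big\rfloor\Big\}.
\]
For large $\ell$ we have $m\le pL/2$. If $d\ge4$, then also $m\ge cL$.

\begin{lemma}\label{str}
Consider the stretches over $J$ deterministic, disjoint time intervals. The probability that they are pairwise disjoint and that their union $S$ satisfies $\Phi(S)<c_1Jm\kappa/2$ is at most $2^Je^{-pLJ/16}$.
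\end{lemma}
\begin{proof}
We examine the pieces in chronological order and build a set $V\subset S$, starting from $V=\emptyset$. During a stretch, let $U$ be the value of $V$ at the beginning of that stretch. For each piece choose $z\in\ell\Z^d$ within distance $\ell$ of its starting point, and apply the first rule that fits.
\begin{enumerate}
\item If $m$ pieces of this stretch have already been added to $V$, the piece is a success.
\item If $\cp(U\cap Q_z)\ge\gamma\ell^{d-2}$, the piece is a success if it hits $U$.
\item Otherwise, the piece is a success if it satisfies \eqref{inc}, and then we add it to $V$.
\end{enumerate}
In case (3), $\cp(V\cap Q_z)\le\gamma\ell^{d-2}+(m-1)C_2\kappa\le2\gamma\ell^{d-2}$, so Lemma \ref{gain} applies. Thus every piece is a success with conditional probability at least $p$. Given the past, a stretch has fewer than $m$ successes with probability at most $e^{-pL/8}$. The probability that this happens for at least $J/2$ stretches is at most $2^Je^{-pLJ/16}$.

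If the stretches are pairwise disjoint, there is no success of type (2). Then every stretch with at least $m$ successes adds $m$ pieces to $V$, and increases $\Phi(V)$ by at least $c_1m\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{pcap}}
Let $S_0=\lceil a\rceil^7$. The set $X[0,S_0]$ has diameter at most $a^3$ with probability at most $Ce^{-ca}$. Otherwise it has at least $a^3$ points, and hence capacity at least $ca$. So it suffices to consider the event $\{\tau\le S_0\}$. Since $\log S_0\le C\log\ell$, we can fix $\beta=\beta(d)$ such that
\begin{equation}\label{ent}
\log(2S_0+2)\le pL/64 .
\end{equation}
Let $H=\lceil30L\dd(w)\rceil$ and $J=\lfloor N/H\rfloor$. Then $JL\asymp a$.

For $0\le j\le J$, let $s_j$ be the last time $s\le\tau$ with $D[0,s]=jH$. Since $D[0,\cdot]$ increases by at most one per step, $s_0<\dots<s_J$, and
\begin{equation}\label{last}
D[0,s]\ge jH\quad\text{for all }s\in[s_j,\tau].
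\end{equation}
Call $j<J$ \emph{fast} if $M[s_j,(s_j+Lw)\wedge s_{j+1}]\ge H$, and \emph{slow} otherwise. If the $s_j$ are replaced by deterministic times, these events are independent. Each has probability at most $e^{-L}$ by Lemma \ref{tail}. A union bound over the times gives
\[
P[\tau\le S_0,\ \text{at least }J/2\text{ indices are fast}]\le(S_0+1)^{J+1}2^Je^{-LJ/2}\le e^{-ca}.
\]

Now let $j$ be slow. Since $D[s_j,s_{j+1}]\ge H$, we have $s_j+Lw<s_{j+1}$. Every vertex of the stretch $X[s_j,s_j+Lw]$ is at distance less than $(j+1)H$ from $0$ in the graph traced up to time $s_j+Lw$. This remains true at later times. By \eqref{last}, the walk does not visit this stretch during $[s_{j+1},\tau]$. So the stretches with slow indices are pairwise disjoint.

We have thus found $J'=\lceil J/2\rceil$ pairwise disjoint stretches in $X[0,\tau]$. Apply Lemma \ref{str} with a union bound over their starting times. Outside an event of probability at most $(2S_0+2)^{J'}e^{-pLJ'/16}\le e^{-ca}$, we get
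\[
\Phi(X[0,\tau])\ge cJm\kappa\ge\begin{cases}ca\kappa,&d\ge4,\\ ca\kappa/\log\ell,&d=3.\end{cases}
\]
By the definition of $a$, we have $(a\kappa\ell^2)^{1-2/d}=a$. Lemma \ref{loc} now gives $\cp(X[0,\tau])\ge ca^*$. \qed

\section{Connecting to the highways}\label{s:high}

In this section we prove Theorem \ref{t3}. Let $t$ be large and $\lambda\mu(x)\le t$, so that $|x|\le t$. Write $A=A(t)$, $A^*=A^*(t)$ and $\ell=\ell_t$. Fix a small $\epsilon>0$ and take $u'$ from Lemma \ref{W}. Decompose
\[
\I^u=\I_0\cup\I_1\cup\I_2\cup\I_3
\]
into independent interlacements, where $\I_0$ has level $u'$ and the others have level $v=(u-u')/3$. We build highways from $\I_0\cup\I_1$, whose graph distance is denoted by $\rho'$. We use $\I_2$ and $\I_3$ to reach them.

We need three scales:
\[
b=\lceil(\log t)^{\beta'}\rceil,\qquad R=\lceil A^{1.1/(d-2)}\rceil,\qquad N=\lceil\epsilon A\,\dd(\ell^2)\rceil\le\epsilon t+1,
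\]
where $\beta'$ is a large constant. We have $R^2/\ell^2=o(A)$. Indeed, $R^2=o(A)$ if $d\ge5$, $\ell^2\ge A^{1/2}$ if $d=4$, and $\ell^2=A^{4/3}$ if $d=3$. Subadditivity of $\dd$ therefore gives
\begin{equation}\label{Rsmall}
cR\le\dd(R^2)=o(t).
\end{equation}

\subsection{Good sites}
\begin{definition}
A site $y\in\Z^d$ is \emph{anchored} if $\I_1$ meets $B_y(\sqrt b)$. Its \emph{anchor} $\hat y$ is then the first vertex of $\I_1\cap B_y(\sqrt b)$ in lexicographic order. The site is \emph{good} if it is anchored and:
\begin{enumerate}
\item $\rho'(\hat y,\hat z)\le\mu(z-y)+3\epsilon b$ for every anchored $z\in B_y(b)$;
\item with probability at least $1/2$, an independent walk from $y$ hits $\{z:\rho'(\hat y,z)\le C_0b\}$ within $b$ steps.
\end{enumerate}
Otherwise $y$ is \emph{bad}.
\end{definition}

The purpose of the anchors is monotonicity. Not being anchored is a decreasing event for $\I_1$. Given $\I_1$, being anchored but bad is a decreasing event for $\I_0$. Both are determined by the traces in $B_y(Cb)$.

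\begin{lemma}\label{good}
A site fails to be anchored with probability $\se(b)$. Given $\I_1$, it is anchored but bad with probability $\se(b)$, uniformly in $\I_1$.
\end{lemma}
\begin{proof}
The first probability is $\exp(-v\cp(B(\sqrt b)))$. For the second, apply Lemma \ref{U} with $\Gamma=\I_1$, and Lemma \ref{W} in $B_y(2b)$. With probability $1-\se(b)$, the anchors $\hat y,\hat z$ in (1) are within $\rho'$-distance $\sqrt b$ of vertices of $\I_0$. These two vertices are within distance $\mu(z-y)+C\sqrt b+2\epsilon b$ of each other. This gives (1).

A walk of $b$ steps has at least $b^{1/4}$ points with probability $1-\se(b)$. So it avoids $\I_0$ with probability $\se(b)$, on average over $\I_0$. By Markov's inequality, with probability $1-\se(b)$ the set $\I_0$ is hit with conditional probability at least $1/2$. Lemma \ref{U}(2) now gives (2).
\end{proof}

Fix $\beta'$ so large that both bounds in Lemma \ref{good} are at most $\exp(-(\log t)^2)$.

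\subsection{Bad sites block few lanes}
Let $M=\lceil R^{d-1}/b\rceil$. Let $\mathcal G$ be the following event: for every $\xi\ne0$, the orthogonal projection onto $\xi^\perp$ of the set of bad sites in $B(10t)$ is covered by $2M$ Euclidean unit balls.

\begin{lemma}\label{thin}
$P[\mathcal G^c]\le2e^{-A}$.
\end{lemma}
\begin{proof}
Call a set $S$ \emph{sparse} if $\sum_{z\in S\setminus\{y\}}|y-z|^{2-d}\le b^{-2d}$ for every $y\in S$. Then the boxes $B_y(Cb)$, $y\in S$, are disjoint. By \eqref{both}, the shared trajectories hitting any one of them have intensity at most $Cb^{2d-4}b^{-2d}\le1$.

There are two types of bad sites: unanchored and anchored. Apply Lemma \ref{dec} to $\I_1$ for the first type, and to $\I_0$, given $\I_1$, for the second. The probability that $B(10t)$ contains a sparse set of $\lceil A\rceil$ bad sites of the same type is at most
\[
2\big((Ct)^d\,e^{1-(\log t)^2}\big)^{\lceil A\rceil}\le2e^{-A}.
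\]

Suppose that $\mathcal G$ fails. Then for some $\xi$ there is a set $S'$ of $M$ bad sites of the same type whose projections are at mutual distance at least $1$. Since $\xi^\perp$ has dimension $d-1$, at most $Cs^{d-1}$ of these sites lie within distance $s\ge1$ of a given one. Hence
\[
\sum_{z\in S'\setminus\{y\}}|y-z|^{2-d}\le CM^{\frac1{d-1}}\qquad(y\in S').
\]
Keep each point of $S'$ independently with probability $q=cb^{-2d}M^{-1/(d-1)}$. Then discard each kept point for which the above sum, restricted to kept points, exceeds $b^{-2d}$. What remains is sparse. For small $c$, Markov's inequality shows that its expected size is at least
\[
qM/2\ge cR^{d-2}b^{-2d-1}\ge\lceil A\rceil.
\]
So $S'$ contains a sparse set of $\lceil A\rceil$ sites.
\end{proof}

\begin{proposition}\label{pconn}
Let $\epsilon$ be small enough, depending on $d,u,\lambda$, and fix $c_2>0$. Let $\Gamma\ni0$ and $\Gamma'\ni x$ be deterministic subgraphs of $\Z^d$ of capacity at least $c_2A^*$. Suppose that their vertices are within distance $N$ of $0$ in $\Gamma$, and of $x$ in $\Gamma'$, respectively. Then, with probability at least $1-Ce^{-cA^*}$, the distance from $0$ to $x$ in $\Gamma\cup\Gamma'\cup\I^u$ is at most $t$.
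\end{proposition}
\begin{proof}
Condition on $\I_0$ and $\I_1$, and assume that $\mathcal G$ holds. With probability $1-Ce^{-cA^*}$, at least $cA^*$ trajectories of $\I_2$ hit $\Gamma$, and at least $cA^*$ trajectories of $\I_3$ hit $\Gamma'$. Given their entrance points, they continue as independent walks. Arrange them in pairs. It suffices to show that each pair $(X,X')$, started at $z\in\Gamma$ and $z'\in\Gamma'$, produces a path of length at most $t$ with probability at least $1/8$.

Let $y=X_{R^2}$ and $y'=X'_{R^2}$. Choose $K=K(d)$ such that $y\in B_z(KR)$ and $y'\in B_{z'}(KR)$ with probability at least $3/4$. By \eqref{Rsmall}, these boxes lie in $B(10t)$. By \eqref{Rsmall} and Markov's inequality, both walks have $D[0,R^2]\le\epsilon t$ with probability $1-o(1)$.

Next, fix $\xi\ne0$, and consider the $y\in B_z(KR)$ with $y+\xi\in B_{z'}(KR)$ for which the lane of mesh $b$ from $y$ to $y+\xi$ contains a bad site. On $\mathcal G$, these $y$ lie in $2M$ cylinders of bounded radius parallel to $\xi$. So there are at most $CMR$ of them. There are at most $CR^d$ possible vectors $\xi=y'-y$, and each pair $(y,y')$ has probability at most $CR^{-2d}$. Hence the probability that $y,y'$ lie in their boxes and that the lane from $y$ to $y'$ contains a bad site is at most
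\[
CR^{-2d}\cdot R^d\cdot MR\le C/b=o(1).
\]
Also $y=y'$ has probability $o(1)$.

So with probability at least $1/2$, both walks behave as above and all sites of the lane are good. Then, with conditional probability at least $1/4$, both walks realize the event in property (2) of a good site during their next $b$ steps. In this case we obtain a path from $0$ to $x$ that runs through $\Gamma$, $X$, the anchors of the lane, $X'$ and $\Gamma'$. The lane has $n\le Ct/b$ steps. By property (1) and \eqref{lane}, the path has length at most
\[
2N+2\epsilon t+2b+2C_0b+\mu(y'-y)+Cn+3\epsilon bn\le\mu(x)+C_3\epsilon t+o(t),
\]
where $C_3$ depends only on $d$ and $u$. Since $\mu(x)\le t/\lambda$, this is at most $t$ for large $t$ if $C_3\epsilon<1-1/\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
We may assume $x\ne0$. Bound the indicator of $\{0,x\in\I^u\}$ by the number of pairs $(\eta,\eta')$ of trajectories with $0\in\eta$ and $x\in\eta'$, where $\eta=\eta'$ is allowed. By the Mecke formula,
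\[
\pi(x,t)\le\int P\big[\text{the distance from $0$ to $x$ in }\eta\cup\eta'\cup\I^u\text{ exceeds }t\big]\,\Pi(d\eta,d\eta').
\]
Here $\Pi$ is the restriction to $\{0\in\eta,\,x\in\eta'\}$ of the sum of $u^2\nu\otimes\nu$ and the copy of $u\nu$ on the diagonal. Its total mass is at most $C$. The part of $\eta$ after its first visit to $0$ has, under $\Pi$, a law bounded by $CP_0$. Similarly, the part of $\eta'$ after its first visit to $x$ has a law bounded by $CP_x$.

Let $\Gamma$ and $\Gamma'$ be the graphs traced by these two walks up to the time $\tau$ of Proposition \ref{pcap}. Outside a set of $\Pi$-measure at most $Ce^{-cA}$, both have capacity at least $cA^*$. Proposition \ref{pconn} then gives $\pi(x,t)\le Ce^{-cA^*}$. Since $A^*\to\infty$, the theorem follows. \qed

\section{Trapping a point in a labyrinth}\label{s:low}

\subsection{Reduction to one walk}
\begin{lemma}\label{red}
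Let $z_0$ be on the inner boundary of $B(r)$. Let $E$ be an event for the infinite walk from $z_0$. Suppose that on $E$ some vertex $y\in B(r)$ of its trace is at distance more than $t$, in the trace, from $\{z_0\}\cup B(r)^c$. If $r$ and $|x|/r$ are large enough, then
\[
\pi(x,t)\ge e^{-Cr^{d-2}}P_{z_0}[E].
\]
\end{lemma}
\begin{proof}
From any vertex outside $B(r)$, a walk can go straight out for $Cr$ steps and then never return. So it avoids $B(r)$ with probability at least $e^{-Cr}$. In particular $e_{B(r)}(z_0)\ge e^{-Cr}$.

Consider the event that exactly one trajectory hits $B(r)$, that it enters at $z_0$, and that it then realizes $E$. Its probability is
\[
u\,e_{B(r)}(z_0)\,P_{z_0}[E]\,e^{-u\cp(B(r))}\ge e^{-Cr^{d-2}}P_{z_0}[E].
\]
The trajectories that avoid $B(r)$ are independent of it. By \eqref{both}, one of them visits $y+x$ with probability at least $c$. Then $y,y+x\in\I^u$ and $\rho(y,y+x)>t$. Summing over the possible $y\in B(r)$ and using translation invariance, we obtain $|B(r)|\,\pi(x,t)\ge ce^{-Cr^{d-2}}P_{z_0}[E]$.
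\end{proof}

\subsection{Dimensions $d\ge4$}
The walk will pass through each small box many times, avoiding its earlier passages.

\begin{proposition}\label{plow}
For $d\ge4$ and large $t$, there are $r\le Ct^{1/(d-1)}$, $z_0$ and $E$ as in Lemma \ref{red}, with $r\to\infty$ as $t\to\infty$ and $P_{z_0}[E]\ge e^{-Cr^{d-2}}$.
\end{proposition}
\begin{proof}
Let $\ell$ be a large multiple of $3$, $w=\ell^2$ and $\kappa=\kappa(\ell)$. Let $r$ be the smallest multiple of $\ell$ with $r\ge\ell\sqrt\kappa$. Put $m=\lfloor\epsilon_0\ell^{d-2}/\kappa\rfloor$, where $\epsilon_0$ is a small constant. Since $d\ge4$, $m\to\infty$ as $\ell\to\infty$.

We choose $z_0,\dots,z_n\in\ell\Z^d$ with $|z_{k+1}-z_k|\le\ell$ as follows. The sequence starts on the inner boundary of $B(r)$ and goes straight to a corner of $B(r-5\ell)$. It then runs through all points of $\ell\Z^d\cap B(r-5\ell)$ row by row, repeating each point $m$ times. We call the corresponding indices the \emph{core}. Finally it goes straight out, until $|z_n|=r+2\ell$. No point is used more than $3m$ times. Both $n$ and the number of core indices are of order
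\begin{equation}\label{count}
m(r/\ell)^d\asymp(\ell^2\kappa)^{\frac{d-2}2}\asymp r^{d-2}.
\end{equation}

By the invariance principle there is $p_0>0$ with the following property. For $|z-z'|\le\ell$, a piece started in $B_z(\ell)$ stays in $B_z(4\ell)$ and ends in $B_{z'}(\ell)$ with probability at least $p_0$. Write
\[
Y_k=X[kw,(k+1)w],\qquad V_k=X[0,kw-w/3]\cap B_{z_k}(4\ell),\qquad Y_{-1}=V_0=\emptyset .
\]
We impose the following conditions, successively for $k=0,\dots,n-1$.
\begin{enumerate}
\item[(a)] $Y_k\subset B_{z_k}(4\ell)$ and $X_{(k+1)w}\in B_{z_{k+1}}(\ell)$.
\item[(b)] $\cp(Y_k)\le C_4\kappa$.
\item[(c)] There are at least $c_3r$ times $s\in(kw+w/3,kw+2w/3)$ such that $X[kw,s]$ and $X[s+1,(k+1)w]$ are disjoint.
\item[(d)] $Y_k\cap V_k=\emptyset$.
\item[(e)] $X[kw+w/3,(k+1)w]\cap Y_{k-1}=\emptyset$.
\item[(f)] $h_{V_{k+1}}(X_{(k+1)w})\le p_0/10$.
\end{enumerate}
Condition on the walk up to time $kw$, and suppose that the earlier pieces satisfy (a)--(f). Then (a) has probability at least $p_0$. By \eqref{range}, (b) fails with probability at most $p_0/10$ if $C_4$ is large. Note that $r\asymp w$ if $d\ge5$, and $r\asymp w/\sqrt{\log w}$ if $d=4$. So by the law of large numbers for cut times, (c) fails with probability $o(1)$ if $c_3$ is small. By (f) for the previous piece, (d) fails with probability at most $p_0/10$. By \eqref{late}, (e) fails with probability at most $CC_4\kappa\ell^{2-d}=o(1)$.

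It remains to consider (f). The set $V_{k+1}$ is determined at time $kw+2w/3$. At most $Cm$ earlier pieces meet $B_{z_{k+1}}(4\ell)$, so (b) implies $\cp(V_{k+1})\le CC_4m\kappa$. Apply \eqref{late} to the last $w/3$ steps, and then Markov's inequality. The probability that (b) holds and (f) fails is at most $CC_4\epsilon_0/p_0$, which is at most $p_0/10$ for small $\epsilon_0$.

Thus each piece satisfies (a)--(f) with conditional probability at least $p_0/2$. Let $E$ be the event that all $n$ pieces do so, and that the walk avoids $B(r)$ from time $nw$ on. By \eqref{count},
\[
P_{z_0}[E]\ge(p_0/2)^ne^{-Cr}\ge e^{-Cr^{d-2}}.
\]

On $E$, every time $s$ counted in (c) satisfies $X[0,s]\cap X[s+1,nw]=\emptyset$. Indeed, by (a) and (d), each later piece avoids $X[0,s]$. By (a), (d) and (e), the set $X[s+1,(k+1)w]$ avoids $X[0,kw]$. Condition (c) covers the remaining pairs of times.

Let $s_*$ be the starting time of the middle piece of the core, and let $y=X_{s_*}$. The core pieces lie in $B(r-\ell)$. They contain at least $cr^{d-1}$ of the times in (c) on each side of $s_*$. Take such times $s_-<s_*<s_+$. The set $X[s_-+1,s_+]$ contains $y$ and is disjoint from $\{z_0\}\cup B(r)^c$. The only edges of the trace that leave it are $\{X_{s_-},X_{s_-+1}\}$ and $\{X_{s_+},X_{s_++1}\}$. Distinct times give distinct edges. Hence every path in the trace from $y$ to $\{z_0\}\cup B(r)^c$ has at least $cr^{d-1}$ edges. Choose the smallest $\ell$ for which $cr^{d-1}>t$.
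\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $t=\lambda\mu(x)\asymp|x|$. The upper bound follows from Theorem \ref{t3} and \eqref{Alow}. The lower bound follows from Proposition \ref{plow} and Lemma \ref{red}, since $r=o(|x|)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c1} and \ref{c2}]
For Corollary \ref{c1}, sum Theorem \ref{t3} over $x\in B(n)$ with $t=C_*n$, and apply the lower bound of Theorem \ref{t1} to $x=(n,0,\dots,0)$. For Corollary \ref{c2}, recall that FRI converge locally to $\I^{2du}$ as $T\to\infty$ \cite{Bo}. The event $\{C|x|<\rho(0,x)\le k\}$ is local. Letting $T\to\infty$ and then $k\to\infty$, the assumed bound would pass to the connected graph $\I^{2du}$. This contradicts Theorem \ref{t1}.
\end{proof}

\subsection{Dimension $d=3$}
Here we use each small box only once. We need a piece of walk with large graph distance that the rest of the walk cannot shortcut. We find it by a decomposition in the spirit of Hammersley and Welsh \cite{HW}.

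Let $\zeta_s$ be the first coordinate of $X_s$. Call $X[s,s']$ a \emph{bridge} if $\zeta$ stays between $\zeta_s$ and $\zeta_{s'}$ on $[s,s']$, and an \emph{upward} bridge if moreover $\zeta_s\le\zeta_{s'}$.

\begin{lemma}\label{bridge}
For large $\ell$ and $w=\ell^2$, there is $s_*\le w$ such that the following holds with probability at least $cw^{-4}$: $X[0,s_*]$ is an upward bridge of diameter at most $\ell\log\ell$, and $D[0,s_*]\ge c\dd(w)/\log\ell$.
\end{lemma}
\begin{proof}
Since $M[0,w]\le w$ and $\dd(w)\ge1$, we have $P[M[0,w]\ge\dd(w)/2]\ge1/(2w)$. So for some $s\le w$, $P[D[0,s]\ge\dd(w)/2]\ge1/(2w^2)$.

Consider the times in $[1,s]$ at which $\zeta$ reaches a new maximum or a new minimum. Group consecutive records of the same kind into runs. Let $0=t_0<t_1<\dots<t_k$ consist of $0$ and the last time of each run. Each $X[t_i,t_{i+1}]$ is a bridge. The list contains a time at which $\zeta$ attains its maximum over $[0,s]$, and a time at which it attains its minimum. By the gambler's ruin estimate, each run, once started, would double the length of the range of $\zeta$ with conditional probability at least $1/2$. This length is at most $w$ up to time $s$. Hence $k\le C\log\ell$ outside an event of probability $w^{-4}$.

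The same applies to the walk read backwards from time $s$. The part of the walk between a global maximum and a global minimum is also a bridge. So $X_0$ is joined to $X_s$ by a chain of at most $C\log\ell$ bridges. If $D[0,s]\ge\dd(w)/2$, one of these bridges has $D\ge c\dd(w)/\log\ell$. Also, $X[0,w]$ has diameter at most $\ell\log\ell$ outside an event of probability $w^{-4}$. There are at most $(w+1)^2$ choices for the two endpoints in time of the bridge. The lemma follows by stationarity of the increments and reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The upper bound is Theorem \ref{t3}. For the lower bound let $\ell=\ell_t+1$, so that $a(\ell)\dd(\ell^2)>t$ and $a(\ell)=\ell^{3/2}\asymp A(t)$. Let $\Lambda$ be the smallest odd integer with $\Lambda\ge10\ell\log\ell$. Let $k$ be the smallest odd integer with $k^3\ge C_5a(\ell)\log\ell$, where $C_5$ is a large constant. Define $r$ by $2r+1=k\Lambda$, and partition $B(r)$ into $k^3$ cubes of side $\Lambda$.

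Order the cubes column by column, with columns parallel to the first axis, so that consecutive cubes share a face. We require the walk to visit the cubes in this order. It enters each cube at the centre of a face, stays in that cube, and leaves from the centre of another face by a single step. It starts at the centre $z_0$ of an outer face of the first cube, and it never returns to $B(r)$ after leaving the last one.

All but at most $2k^2$ cubes are crossed between opposite faces in the direction of the first axis. In each of these we require more. The walk first performs the bridge of Lemma \ref{bridge}, reflected if necessary. It then takes one step in the direction of crossing, and stays strictly beyond the last plane of the bridge until it leaves the cube.

We use a standard consequence of the Harnack inequality, applied along a chain of $O(\log\Lambda)$ balls. In a cuboid with sides between $\Lambda/2$ and $\Lambda$, a walk goes from any given vertex to any other, without leaving the cuboid, with probability at least $\Lambda^{-C}$. So the requirements in one cube have probability at least $\ell^{-C}$. The event $E$ that all the requirements hold satisfies
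\[
P_{z_0}[E]\ge\exp(-Ck^3\log\ell-Cr).
\]

On $E$, each bridge is attached to the rest of the trace only at its two endpoints. Let $y$ be the entry point of the middle cube. A path from $y$ to $\{z_0\}\cup B(r)^c$ must cross at least $k^3/4$ bridges from end to end. Its length is at least $ck^3\dd(\ell^2)/\log\ell$, which exceeds $t$ if $C_5$ is large.

Finally, $k^3\log\ell\asymp A(t)(\log t)^2$ and $r\asymp A(t)(\log t)^{4/3}=o(|x|)$. Lemma \ref{red} completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{W}}

We first bound the number of rare local events along a lane.

\begin{lemma}\label{cnt}
Let $y_1,\dots,y_n\in\Z^d$ satisfy $|y_k-y_l|\ge|k-l|$. Let $1\le s\le n^{1/(20d)}$ and $q\ge n^{-1/4}$. For each $k$, let $E_k$ be an event of probability at most $q$, determined by the trace in $B_{y_k}(s)$ of an interlacement of level at most $u$. Then
\[
P\Big[\sum_k1_{E_k}>50qn\Big]\le\se(n).
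\]
\end{lemma}
\begin{proof}
Split the indices into residue classes modulo $\lceil\sqrt n\rceil$, and fix one class. It has at most $2\sqrt n$ boxes. A walk started in one of them hits another with probability at most $\theta=Cs^{d-2}n^{-1/2}\log n$. By \eqref{both}, Lemma \ref{dec} applies for large $n$. So the number of events $E_k^-$ that occur is dominated by $\mathrm{Bin}(\lfloor2\sqrt n\rfloor,eq\wedge1)$. It exceeds $20q\sqrt n$ with probability $\se(n)$.

Let $Z$ be the sum, over shared trajectories, of the number of boxes they hit. The trajectories that hit at least $j$ boxes have intensity at most $C\sqrt n\,s^{d-2}\theta^{j-1}$. Hence
\[
Ee^Z\le\exp\Big(C\sqrt n\,s^{d-2}\sum_{j\ge2}e^j\theta^{j-1}\Big)\le\exp\big(Cn^{1/10}\log n\big),
\]
and $P[Z>q\sqrt n]\le\se(n)$. The events $E_k$ and $E_k^-$ differ for at most $Z$ indices. Summing over the classes proves the lemma.
\end{proof}

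\begin{proof}[Proof of Lemma \ref{W}]
Let $\epsilon\in(0,1)$. For a level $u'\in[u/2,u]$, put
\[
\mathcal T(y,y')=\rho([y],[y'])+|y-[y]|+|y'-[y']|.
\]
Let $b_0\ge1/\epsilon$ be a large integer, let $|y-y'|\le b_0$, and put $s_j=2^jC_6b_0$. Choose $C_6=C_6(d,u)$ so large that $\mu(y'-y)+b_0\le s_0$, and that Lemma \ref{U} gives $P[\mathcal T(y,y')>s_j]\le\se(s_j)$ uniformly in $u'$. Define
\[
E^0=\{\mathcal T(y,y')>\mu(y'-y)+\epsilon b_0\},\qquad E^j=\{\mathcal T(y,y')>s_j\}\quad(j\ge1).
\]
The event $E^j$ is determined by the trace in $B_y(2s_j)$, and
\begin{equation}\label{dy}
\mathcal T(y,y')\le\mu(y'-y)+\epsilon b_0+\sum_{j\ge0}s_{j+1}1_{E^j}.
\end{equation}

Fix $b_0$ so large that $P[E^j]\le\epsilon4^{-j}$ for all $j\ge1$ and all $u'$, and that $P[E^0]\le\epsilon/2$ at level $u$. The latter is possible by \eqref{shape}. The probability of a local event is continuous in the level. So we can fix $u'<u$ such that $P[E^0]\le\epsilon$ at level $u'$, for all $y,y'$ as above.

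Now let $z,z'\in B(b)$. Pairs with $|z-z'|<\sqrt b$ are covered by Lemma \ref{U}. Otherwise, consider the lane of mesh $b_0$ from $z$ to $z'$. It has $n$ steps, where $c\sqrt b\le n\le5b/b_0$. Let $E_k^j$ be the event $E^j$ for its $k$th step.

Apply Lemma \ref{cnt} with $q=\epsilon4^{-j}$ for each $j$ such that $2s_j\le n^{1/(20d)}$, and use a union bound for the larger $j$. With probability $1-\se(b)$, we get $\sum_k1_{E^j_k}\le50\epsilon4^{-j}n$ for all $j$. If $z,z'\in\I^{u'}$, then \eqref{dy} and \eqref{lane} give
\[
\rho(z,z')\le\mu(z'-z)+Cn+\epsilon b_0n+50\epsilon n\sum_{j\ge0}4^{-j}s_{j+1}\le\mu(z'-z)+C\epsilon b,
\]
with $C=C(d,u)$. A union bound over $z,z'$ and a change of $\epsilon$ finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24, 1996.

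\bibitem{AS} A.~Asselah and B.~Schapira. Extracting subsets maximizing capacity and folding of random walks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56, 2023.

\bibitem{ASS} A.~Asselah, B.~Schapira, and P.~Sousi. Capacity of the range of random walk on $\Z^4$. \emph{Ann. Probab.} 47, 2019.

\bibitem{Bo} L.~Bowen. Finitary random interlacements and the Gaboriau--Lyons problem. \emph{Geom. Funct. Anal.} 29, 2019.

\bibitem{CHYZ} Z.~Cai, X.~Han, J.~Ye, and Y.~Zhang. On chemical distance and local uniqueness of a sufficiently supercritical finitary random interlacement. arXiv:2009.04044.

\bibitem{CPZ} Z.~Cai, E.~B. Procaccia, and Y.~Zhang. Continuity and uniqueness of percolation critical parameters in finitary random interlacements. arXiv:2109.11756.

\bibitem{CP} J.~\v Cern\'y and S.~Popov. On the internal distance in the interlacement set. \emph{Electron. J. Probab.} 17, 2012.

\bibitem{DN} B.~Dembin and S.~Nakajima. On the upper tail large deviation rate function for chemical distance in supercritical percolation. Preprint, 2022.

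\bibitem{DRSbook} A.~Drewitz, B.~R\'ath, and A.~Sapozhnikov. \emph{An introduction to random interlacements}. Springer, 2014.

\bibitem{DRS} A.~Drewitz, B.~R\'ath, and A.~Sapozhnikov. On chemical distances and shape theorems in percolation models with long-range correlations. \emph{J. Math. Phys.} 55, 2014.

\bibitem{ET} P.~Erd\H os and S.~J. Taylor. Some intersection properties of random walk paths. \emph{Acta Math. Acad. Sci. Hungar.} 11, 1960.

\bibitem{Fl} P.~J. Flory. \emph{Principles of polymer chemistry}. Cornell University Press, 1953.

\bibitem{GM} O.~Garet and R.~Marchand. Large deviations for the chemical distance in supercritical Bernoulli percolation. \emph{Ann. Probab.} 35, 2007.

\bibitem{HW} J.~M. Hammersley and D.~J.~A. Welsh. Further results on the rate of convergence to the connective constant of the hypercubical lattice. \emph{Quart. J. Math.} 13, 1962.

\bibitem{HLPS} S.~Hern\'andez-Torres, X.~Li, E.~B. Procaccia, and D.~Shiraishi. Rotational invariance of chemical distance in low-intensity random interlacements. arXiv:2612.01051.

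\bibitem{HPR} S.~Hern\'andez-Torres, E.~B. Procaccia, and R.~Rosenthal. The chemical distance in random interlacements in the low-intensity regime. arXiv:2112.13390.

\bibitem{La92} G.~F. Lawler. Escape probabilities for slowly recurrent sets. \emph{Probab. Theory Related Fields} 94, 1992.

\bibitem{La96} G.~F. Lawler. Cut times for simple random walk. \emph{Electron. J. Probab.} 1, 1996.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random walk: a modern introduction}. Cambridge University Press, 2010.

\bibitem{Pr} A.~Pr\'evost. First passage percolation, local uniqueness for interlacements and capacity of random walk. Preprint, 2023.

\bibitem{PS} E.~B. Procaccia and E.~Shellef. On the range of a random walk in a torus and random interlacements. \emph{Ann. Probab.} 42, 2014.

\bibitem{RS} B.~R\'ath and A.~Sapozhnikov. On the transience of random interlacements. \emph{Electron. Commun. Probab.} 16, 2011.

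\bibitem{Sh} D.~Shiraishi. Graph distance and percolation dimension of three-dimensional Brownian motion. arXiv:2610.32137.

\bibitem{SW} D.~Shiraishi and S.~Watanabe. Graph distance and effective resistance of the four-dimensional random walk trace. arXiv:2602.17076.

\bibitem{Sz} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171, 2010.

\end{thebibliography}
\end{document}
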